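\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\Hc{{\dot H^{-1/6}_x}}
\renewcommand\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[A short proof for the quartic gKdV equation]{A short proof of critical wellposedness and scattering for the quartic generalised KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that the equation
$$u_t+u_{xxx}+(u^4)_x=0$$
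is locally wellposed in the critical space $\dot H^{-1/6}_x(\R)$, and globally so for small data. It rests on Kato's weighted mass identity, the $L^6_{t,x}$ Strichartz estimate and the factorisation of $a^4-b^4$. No $X^{s,b}$, $U^p$ or $V^p$ spaces are used. The same estimates give uniqueness in $L^6_{t,x}$, as well as Tao's theorem that the radiation from a perturbed soliton scatters in $H^1_x\cap\dot H^{-1/6}_x$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns complex-valued solutions of the quartic generalised KdV equation
\begin{equation}\label{gkdv}
u_t+u_{xxx}+(u^4)_x=0;\qquad u(0,x)=u_0(x),\quad x\in\R.
\end{equation}
The scaling $u\mapsto\lambda^{-2/3}u(t/\lambda^3,x/\lambda)$ preserves the equation, the $\Hc$ norm of the data, and the $L^6_{t,x}$ norm of the solution. Kenig, Ponce and Vega \cite{kpv} solved \eqref{gkdv} locally in $H^s_x$ for $s\ge1/12$, Gr\"unrock \cite{gruenrock} did so for $s>-1/6$, and Tao \cite{tao} reached the critical space. Our purpose is to give a simpler proof of Tao's result.

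\begin{theorem}[Critical wellposedness]\label{main}
For every $u_0\in\Hc(\R\to\C)$, the problem \eqref{gkdv} has a solution $u\in C_t\Hc\cap L^6_{t,x}$ on a time interval about the origin. This is the only solution in $L^6_{t,x}$, and its dependence on $u_0$ is locally Lipschitz and analytic. If $\|u_0\|_{\Hc}$ is below an absolute constant, then the interval can be taken to be $\R$, and $e^{t\partial_{xxx}}u(t)$ converges in $\Hc$ as $t\to\pm\infty$.
\end{theorem}

The quantitative statement for large data, with the lifespan found in \cite{tao}, is Theorem \ref{cle}. Its bounds are expressed in our iteration space, which is not that of \cite{tao}. Both spaces embed in $L^6_{t,x}$, so the solutions are the same, and the uniqueness asserted here contains that of \cite{tao}.

The proof in \cite{tao} transfers linear, bilinear and quartilinear estimates for free waves to a space built from $L^1_tL^2_x$ and a critical $X^{s,b}$ space. It then divides into cases according to the sizes, signs and modulations of the frequencies. Koch and Marzuola \cite{km} gave the simplest proof known to us, and extended the result to a Besov space. They work in the spaces $U^2$ and $V^2$, and rely on the theory of these spaces developed in \cite{hhk}. The underlying difficulty is that the bilinear $L^2_{t,x}$ estimate for free waves does not transfer without loss to the space of test functions that duality requires. This is discussed by Bejenaru \cite{bej}, who overcomes it for the Schr\"odinger equation by adding further structures to $V^2$.

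We transfer nothing from free waves. Write $L:=\partial_t+\partial_{xxx}$. The argument has three steps.
\begin{itemize}
\item An integration by parts proves the bilinear estimate for any two functions of separated frequencies. All that it asks of each function $z$ is a bound for $z$ in $L^\infty_tL^2_x$ and for the product $z\,Lz$ in $L^1_{t,x}$.
\item We measure a forcing term $F$ by the supremum of $\|zF\|_{L^1_{t,x}}$ over such $z$, with an $L^6_{t,x}$ bound also imposed. A solution of $Lu=F$ can then serve as its own test function, and this closes the linear theory.
\item Let $b$ be the part of $u$ with frequencies very near $\pm N$. Then $b^4$ has no frequencies near $N$, so at that frequency $u^4$ can be replaced by $(u-b)(u^3+u^2b+ub^2+b^3)$. The first factor is separated in frequency from the test function, and the second lies in $L^2_{t,x}$. There are no cases to distinguish.
\end{itemize}

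Several of these ingredients come from earlier work. The bilinear estimate for free Airy waves is due to Gr\"unrock \cite{gruenrock}. Proofs of such estimates by interaction Morawetz identities go back to Planchon and Vega \cite{pv}, and Ifrim and Tataru \cite{it} apply them to translated frequency pieces of nonlinear solutions. Our first step is the argument used by Tu and Zhou \cite{tz} for the modified KdV equation, whose div-curl lemma already allows $L^1_{t,x}$ sources of mass. We add only the sharp Bernstein inequality, which lets the two frequencies be close. The parity observation in the third step and the narrow frequency bands are from \cite{tao}. The use of one bilinear $L^2$ bound together with three $L^6$ bounds follows \cite{km}. What we contribute is the norm in the second step, and its combination with the factorisation in the third.

We turn to real solutions near the soliton $Q(x-t)$, where
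$$Q(x):=\Big(\frac{5}{2\cosh^2(3x/2)}\Big)^{1/3},\qquad Q''+Q^4=Q.$$
As in \cite{tao}, the starting point is a theorem of Martel and Merle \cite{martel}, \cite[Lemma 1 and (3.2)]{martel2}. We quote it in the normalisation of \cite[Theorem 1.2]{tao}. It plays no part in the proof of Theorem \ref{main}.

\begin{theorem}[Martel--Merle]\label{mm}
Let $u_0$ be real with $\|u_0-Q\|_{H^1_x}\le\eps$, where $\eps>0$ is small enough, and let $u\in C(\R;H^1_x)$ be the solution of \eqref{gkdv}. There are $C^1$ functions $\lambda(t)>0$ and $x(t)$ such that the remainder
$$w(t,x):=u(t,x)-\lambda(t)^{-2/3}Q\Big(\frac{x-x(t)}{\lambda(t)}\Big)$$
satisfies, for all $t$,
\begin{equation}\label{mm1}
|\lambda(t)-1|+|x'(t)-1|+\|w(t)\|_{H^1_x}\lesssim\eps.
\end{equation}
Moreover, with $m(t):=\int_\R(w^2+w_x^2)e^{-|x-x(t)|/2}\,dx$, one has
\begin{equation}\label{mm2}
|\lambda'(t)|+|x'(t)-\lambda(t)^{-2}|^2\lesssim m(t),\qquad\int_\R m(t)\,dt\lesssim\eps^2.
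\end{equation}
\end{theorem}

From this we recover the other principal result of \cite{tao}.

\begin{theorem}[Scattering]\label{main2}
In the situation of Theorem \ref{mm}, suppose in addition that $\|u_0-Q\|_{\Hc}\lesssim\eps$. Then $\|w\|_{L^6_{t,x}(\R\times\R)}\lesssim\eps$, and
$$\lim_{t\to+\infty}\|w(t)-e^{-t\partial_{xxx}}w_+\|_{H^1_x\cap\Hc}=0$$
for some real $w_+$ with $\|w_+\|_{H^1_x\cap\Hc}\lesssim\eps$.
\end{theorem}

\begin{remark}
In \cite{tao} this theorem requires a second pair of function spaces, adapted to the path of the soliton, with new linear and nonlinear estimates. Here the soliton is one more choice of weight in Kato's identity, and the spaces do not change. Koch and Marzuola \cite{km} go further and remove the $H^1_x$ hypothesis, by a study of the flow linearised at $Q$. We do not reprove that extension.
\end{remark}

The three steps above occupy Sections \ref{airy-sec} and \ref{glob-sec}, which end with the construction of global small solutions. Section \ref{large-sec} treats large data and uniqueness. Theorem \ref{main2} is deduced in Section \ref{main2-sec} from one further estimate, whose proof is Section \ref{est-sec}.

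\section{Notation}

We write $A\lesssim B$ when $A\le CB$ for an absolute constant $C$, and indicate any dependence of $C$ on parameters by subscripts. The symbol $\|\cdot\|_p$ always denotes the spacetime norm $L^p_{t,x}$ over the time interval under discussion. We put $\langle y\rangle:=(1+y^2)^{1/2}$ and $f^h(t,x):=f(t,x+h)$.

Fix $\theta:=1.01$ and a smooth even function $\varphi$, equal to $1$ on $[-1,1]$, supported in $[-\theta,\theta]$, and nonincreasing on $[0,\infty)$. For $K>0$, let $P_{\le K}$ be the spatial Fourier multiplier with symbol $\varphi(\xi/K)$, and let $P_{>K}:=1-P_{\le K}$. The letters $N,M$ range over the \emph{signed} frequencies $\pm\theta^k$, $k\in\Z$. The multiplier $P_N$ has the smooth symbol $1_{\xi/N>0}(\varphi(\xi/N)-\varphi(\theta\xi/N))$, which is supported in the interval
$$J_N:=\{\xi:\theta^{-1}\le\xi/N\le\theta\}.$$
We abbreviate $u_N:=P_Nu$, and write $M\sim N$ to mean exactly that $\theta^{-2}\le|M/N|\le\theta^2$. The operators $P_{\le K}$, $P_N$ and $|N|^{-1}\partial_xP_N$ are convolutions with kernels of $L^1_x$ norm $O(1)$.

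We use standard tools of harmonic analysis \cite{stein,stein2} freely. In particular, the Littlewood--Paley and Minkowski inequalities give
\begin{equation}\label{lp}
\Big\|\sum_Nu_N\Big\|_6^2\lesssim\sum_N\|u_N\|_6^2,
\end{equation}
and $\sum_Nu_N$ converges to $u$ in $L^6_{t,x}$ when $u\in L^6_{t,x}$. We also need Bernstein's inequality with its sharp constant \cite[Chapter 11]{boas}: a bounded function $\phi:\R\to\C$ with Fourier support in $[-r,r]$ obeys $\sup|\phi'|\le r\sup|\phi|$. Shifting the centre of $J_N$ to the origin and using the triangle inequality, we find that
\begin{equation}\label{bern}
\theta^{-1}|N|\sup|\phi|\le\sup|\phi'|\le\theta|N|\sup|\phi|
\end{equation}
for bounded $\phi$ with Fourier support in $J_N$.

A function $u$ on a time interval $I$ is \emph{admissible} if $u\in C(I;H^{-2}_x)$ and $Lu\in L^1_{\mathrm{loc}}(I;H^{-2}_x)$. Given $E\in L^1_{\mathrm{loc}}(I;L^2_x)$, a \emph{solution} of
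\begin{equation}\label{forced}
Lu+(u^4)_x=E
\end{equation}
is an admissible function that lies in $L^6_{t,x}$ on compact subintervals and satisfies \eqref{forced} in the sense of distributions. Admissibility is no real restriction here. Since $L^{3/2}_x\subset\Hc$, the $L^6_{t,x}$ bound places $(u^4)_x$ in $L^1_{\mathrm{loc}}(I;H^{-2}_x)$, and continuity in $H^{-2}_x$ then follows from Duhamel's formula for data in $\Hc$.

\section{Estimates for the Airy equation}\label{airy-sec}

\begin{definition}[Waves]
An \emph{$N$-wave} is a function $z\in C(\R;L^2_x)$, with spatial Fourier support in $J_N$, such that $Lz\in L^1_tL^2_x$. Its \emph{size} is
$$[z]_N:=\|z\|_{L^\infty_tL^2_x}+\|z\,Lz\|_1^{1/2}+|N|^{1/6}\|z\|_6.$$
\end{definition}

The size is homogeneous of degree one and unchanged by spatial translation. We shall never need it to obey a triangle inequality.

A wave is locally absolutely continuous in time with values in every $H^k_x$, which justifies the calculations below. We have
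\begin{equation}\label{density}
L|z|^2=3(|z_x|^2)_x+2\Re(\bar zLz).
\end{equation}
Let $\psi(t,x)$ be real and bounded, with three bounded $x$-derivatives and with $\psi_t\in L^1_{\mathrm{loc}}(\R;L^\infty_x)$. Integrating \eqref{density} against $\psi$ gives Kato's identity \cite{kato}
\begin{equation}\label{kato}
\frac{d}{dt}\int_\R\psi|z|^2\,dx=\int_\R(L\psi)|z|^2-3\psi_x|z_x|^2+2\psi\Re(\bar zLz)\,dx.
\end{equation}
The case $\psi=1$ shows that, for any $t_0$,
\begin{equation}\label{mass}
\|z\|_{L^\infty_tL^2_x}^2\le\|z(t_0)\|_{L^2_x}^2+2\|z\,Lz\|_1.
\end{equation}

\begin{proposition}[Bilinear estimate]\label{bilinear}
If $z$ is an $N$-wave, $v$ is an $M$-wave and $M\not\sim N$, then
$$\|zv\|_2\lesssim\max(|N|,|M|)^{-1}[z]_N[v]_M.$$
\end{proposition}

\begin{proof}
We may assume that $|N|\ge\theta^3|M|$ and $[z]_N=[v]_M=1$. It is enough to prove a uniform bound on each compact time interval $I$. On such an interval $B:=\sup_h\|zv^h\|_2$ is finite, because $v$ is bounded.

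Take $\psi(t,x):=\int_{-\infty}^x|v(t,x')|^2\,dx'$. Then $0\le\psi\le1$ and $\psi_x=|v|^2$, and \eqref{density} gives
$$L\psi=3|v_x|^2+2\int_{-\infty}^x\Re(\bar vLv)\,dx'.$$
Integrate \eqref{kato} over $I$. The boundary terms contribute at most $1$, and the terms containing $Lv$ and $Lz$ at most $2$ each. The same applies to every translate of $v$, so
\begin{equation}\label{morawetz}
3\|z_xv^h\|_2^2\le3\|zv_x^h\|_2^2+5\qquad(h\in\R).
\end{equation}

For $H\in L^2(I\times\R)$, the function $\phi(h):=\int_I\int_\R zv^hH\,dx\,dt$ is bounded and has Fourier support in $J_M$. Apply \eqref{bern} and take the supremum over $\|H\|_2\le1$ to get
$$\sup_h\|zv^h_x\|_2\le\theta|M|B\le\theta^{-2}|N|B.$$
Putting the translation on $z$ instead, and using the lower bound in \eqref{bern}, we get $\sup_h\|z_xv^h\|_2\ge\theta^{-1}|N|B$. The supremum of \eqref{morawetz} over $h$ therefore yields $3(\theta^{-2}-\theta^{-4})N^2B^2\le5$.
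\end{proof}

The other input is the inhomogeneous $L^6_{t,x}$ Strichartz estimate \cite{kpv91}, whose usual proof we include. Let $\Pi_N$ be the multiplier with symbol $1_{J_N}$.

\begin{lemma}[Strichartz estimate]\label{strichartz}
Let $G\in C^\infty_c(\R\times\R)$. For either choice of sign, the $N$-wave
$$\zeta(t):=\int_{\pm\infty}^te^{-(t-t')\partial_{xxx}}\Pi_NG(t')\,dt'$$
obeys $[\zeta]_N\lesssim|N|^{-1/6}\|G\|_{6/5}$.
\end{lemma}

\begin{proof}
By van der Corput's lemma, $|\int_{J_N}e^{i(x\xi+t\xi^3)}d\xi|\lesssim|Nt|^{-1/2}$. Interpolating with the $L^2_x$ bound, we see that $e^{-t\partial_{xxx}}\Pi_N$ maps $L^{6/5}_x$ to $L^6_x$ with norm $O(|Nt|^{-1/3})$. The Hardy--Littlewood--Sobolev inequality in time gives $\|\zeta\|_6\lesssim|N|^{-1/3}\|G\|_{6/5}$. Now $L\zeta=\Pi_NG$, and $\Pi_N$ is uniformly bounded on $L^{6/5}_x$ by M.~Riesz's theorem. Hence $\|\zeta L\zeta\|_1\lesssim|N|^{-1/3}\|G\|_{6/5}^2$. Since $\zeta$ vanishes at some time, \eqref{mass} controls the remaining term of $[\zeta]_N$.
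\end{proof}

\section{The iteration space}\label{glob-sec}

For a measurable function $F$ on $\R\times\R$, define
$$\|F\|_{Y_N}:=\sup\{\|zF\|_1:\ z\text{ is an $N$-wave},\ [z]_N\le1\}.$$
This norm is monotone in $|F|$ and is at most $\|F\|_{L^1_tL^2_x}$. It is invariant under spatial translations, so spatial convolution with a kernel $k$ increases it by a factor of at most $\|k\|_{L^1_x}$.

\begin{proposition}[Energy estimate]\label{energy}
For every $N$-wave $z$ and every $t_0\in\R$,
$$[z]_N\lesssim\|z(t_0)\|_{L^2_x}+\|Lz\|_{Y_N}.$$
\end{proposition}

\begin{proof}
Call the right-hand side $A$; it is finite. Let $G\in C_c^\infty$ be supported in $\{t>t_0\}$, and let $\zeta$ be the wave of Lemma \ref{strichartz} that vanishes for large positive $t$. For the $L^2_x$ inner product we have $\frac d{dt}(z,\zeta)=(Lz,\zeta)+(z,G)$. Integration over $[t_0,\infty)$ gives
$$\Big|\iint z\bar G\,dx\,dt\Big|\le|(z(t_0),\zeta(t_0))|+\|\zeta Lz\|_1\le A[\zeta]_N\lesssim|N|^{-1/6}A\|G\|_{6/5}.$$
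The region $\{t<t_0\}$ is handled with the other sign. By duality $|N|^{1/6}\|z\|_6\lesssim A$, and in particular $[z]_N<\infty$.

Now test $Lz$ against $z$ itself: $\|z\,Lz\|_1\le A[z]_N$. Together with \eqref{mass}, this gives $[z]_N^2\lesssim A^2+A[z]_N$, and so $[z]_N\lesssim A$.
\end{proof}

For admissible $u$ on an interval $I$, put
$$\|u\|_{X_N(I)}:=\|1_Iu_N\|_{L^\infty_tL^2_x}+\|1_ILu_N\|_{Y_N},$$
and define
$$\|u\|_{X^s(I)}^2:=\sum_N|N|^{2s}\|u\|_{X_N(I)}^2,\qquad\|F\|_{Y^s(I)}^2:=\sum_N|N|^{2s}\|1_IF_N\|_{Y_N}^2.$$
We write $X:=X^{-1/6}$ and $Y:=Y^{-1/6}$, and often omit $I$. These norms increase with $I$ and are subadditive when $I$ is subdivided. By monotone convergence they equal their suprema over compact subintervals. The operators $P_{\le K}$ are uniformly bounded for all of them, and Minkowski's inequality gives
\begin{equation}\label{l1}
\|F\|_{Y^s}\lesssim_s\|F\|_{L^1_t\dot H^s_x}.
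\end{equation}
If $u\in X$, then $\sum_Nu_N$ converges in $\Hc$ uniformly in time, so $u\in C_t\Hc$.

\begin{corollary}[Linear estimates]
Let $u$ be admissible on $I$, let $t_0\in I$, and let $z$ be an $N$-wave. Then
\begin{align}
\|u\|_{X_N}&\lesssim\|u_N(t_0)\|_{L^2_x}+\|1_ILu_N\|_{Y_N},\label{linN}\\
\|u\|_{X}&\lesssim\|u(t_0)\|_{\Hc}+\|Lu\|_{Y},\label{lin}\\
\|u\|_{L^\infty_t\Hc}+\|u\|_6&\lesssim\|u\|_X,\label{embed}\\
\|zu_M\|_2&\lesssim\max(|N|,|M|)^{-1}[z]_N\|u\|_{X_M}\quad(M\not\sim N).\label{bil}
\end{align}
\end{corollary}

\begin{proof}
We may take $I$ compact. Continue each $u_N$ outside $I$ by the free flow. The result is an $N$-wave with forcing $1_ILu_N$, so Proposition \ref{energy} bounds its size by the right-hand side of \eqref{linN}. This proves \eqref{linN} and \eqref{lin}. The other two claims follow from \eqref{lp} and Proposition \ref{bilinear}.
\end{proof}

Set
$$\alpha_N(u):=|N|^{-1/6}\|u\|_{X_N},\qquad\kappa(N,M):=\min\big(|M/N|^{1/6},|N/M|^{5/6}\big).$$
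Thus $\|u\|_X=\|\alpha(u)\|_{\ell^2}$. The kernel $\kappa$ is bounded on $\ell^2$ by Schur's test.

\begin{proposition}[Nonlinear estimate]\label{nonlinear}
If $u\in L^6(I\times\R)$ is admissible, then
\begin{equation}\label{nlN}
|N|^{-1/6}\|1_IP_N(u^4)_x\|_{Y_N}\lesssim\|u\|_6^3\sum_M\kappa(N,M)\alpha_M(u).
\end{equation}
If $u,v\in X(I)$, then
\begin{align}
\|(u^4)_x\|_Y&\lesssim\|u\|_6^3\|u\|_X,\label{nl}\\
\|(u^4-v^4)_x\|_Y&\lesssim(\|u\|_6+\|v\|_6)^2(\|u\|_X+\|v\|_X)\|u-v\|_X.\label{lip}
\end{align}
\end{proposition}

\begin{proof}
Fix $N$ and let $b_u:=\sum_{M\sim N}u_M$. Every frequency of $b_u$ is within $0.04|N|$ of $N$ or of $-N$. Hence every frequency of $b_u^4$ is within $0.16|N|$ of an \emph{even} multiple of $N$, and $P_N(b_u^4)=0$. Therefore
$$P_N(u^4)=P_N\big((u-b_u)q_u\big),\qquad q_u:=u^3+u^2b_u+ub_u^2+b_u^3.$$
For any $q\in L^2(I\times\R)$ and any $N$-wave $z$ of size at most $1$, Cauchy--Schwarz and \eqref{bil} give
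$$\|z(u-b_u)q\|_1\le\|q\|_2\sum_{M\not\sim N}\|zu_M\|_2\lesssim\|q\|_2\sum_M\frac{|M|^{1/6}\alpha_M(u)}{\max(|N|,|M|)}.$$
The kernel of $P_N\partial_x$ has $L^1_x$ norm $O(|N|)$, so
\begin{equation}\label{key}
|N|^{-1/6}\big\|1_IP_N\partial_x\big((u-b_u)q\big)\big\|_{Y_N}\lesssim\|q\|_2\sum_M\kappa(N,M)\alpha_M(u).
\end{equation}
Since $\|q_u\|_2\lesssim\|u\|_6^3$, this proves \eqref{nlN}. Taking the $\ell^2$ norm in $N$ proves \eqref{nl}.

For \eqref{lip}, apply \eqref{key} to both terms on the right of
$$(u-b_u)q_u-(v-b_v)q_v=(u-v-b_{u-v})q_u+(v-b_v)(q_u-q_v),$$
and use $\|q_u-q_v\|_2\lesssim(\|u\|_6+\|v\|_6)^2\|u-v\|_6$ and \eqref{embed}.
\end{proof}

One iteration now serves for both small and large data.

\begin{proposition}[Existence]\label{exist}
There is an absolute constant $c_0>0$ with the following property. Let $0\in I$, let $0<\delta\le R$ with $\delta^2R\le c_0$, and suppose that
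\begin{equation}\label{data}
\|u_0\|_{\Hc}\le R,\qquad\|e^{-t\partial_{xxx}}u_0\|_{L^6(I\times\R)}\le\delta.
\end{equation}
Then \eqref{gkdv} has a solution on $I$ with $\|u\|_X\lesssim R$ and $\|u\|_6\lesssim\delta$. The map $u_0\mapsto u$ is Lipschitz from the set \eqref{data} into $X(I)$. On the interior of that set it is analytic with values in $L^\infty_t\Hc\cap L^6_{t,x}$.
\end{proposition}

\begin{proof}
Put $u^{(0)}:=e^{-t\partial_{xxx}}u_0$ and
$$\Phi(u)(t):=u^{(0)}(t)-\int_0^te^{-(t-t')\partial_{xxx}}(u^4)_x(t')\,dt'.$$
On the ball $\|u-u^{(0)}\|_X\le\delta$ we have $\|u\|_X\lesssim R$ and $\|u\|_6\lesssim\delta$, by \eqref{lin} and \eqref{embed}. For $u,v$ in this ball, \eqref{lin}, \eqref{nl} and \eqref{lip} give
$$\|\Phi(u)-u^{(0)}\|_X\lesssim\delta^3R,\qquad\|\Phi(u)-\Phi(v)\|_X\lesssim\delta^2R\|u-v\|_X.$$
So $\Phi$ is a contraction of the ball if $c_0$ is small. The iterates $u^{(n)}:=\Phi^n(u^{(0)})$ are Cauchy in $X$. By \eqref{embed} they converge in $L^\infty_t\Hc\cap L^6_{t,x}$, and the limit $u$ is a solution.

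On a compact interval $I'\subset I$ we have $Lu^{(n)}_N\to Lu_N$ in $L^1_tL^2_x$, and hence $u^{(n)}\to u$ in each $X_N(I')$. Fatou's lemma then gives $\|u-u^{(n)}\|_X\le\liminf_k\|u^{(k)}-u^{(n)}\|_X$. Thus $u^{(n)}\to u$ in $X$, and $u$ lies in the ball.

For two such solutions, \eqref{lin} and \eqref{lip} give
$$\|u-v\|_X\lesssim\|u_0-v_0\|_{\Hc}+\delta^2R\|u-v\|_X,$$
which is the Lipschitz bound. Finally, the iterates are continuous polynomials in $u_0$ that converge uniformly on the set \eqref{data}, so their limit is analytic.
\end{proof}

\begin{lemma}[Convergence of the profile]\label{scatter}
Let $0<T_*\le\infty$, and let $u\in X([0,T_*))$ solve \eqref{forced}, where $\|E\|_{Y([T,T_*))}\to0$ as $T\to T_*$. Then $e^{t\partial_{xxx}}u(t)$ converges in $\Hc$ as $t\to T_*$. If also $u\in X^s([0,T_*))$ for some $s>-1/6$, then it converges in $\dot H^s_x$ as well.
\end{lemma}

\begin{proof}
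Apply \eqref{lin}, \eqref{embed} and \eqref{nl} to $u(t)-e^{-(t-T)\partial_{xxx}}u(T)$. For $T<t<T_*$ we obtain
$$\|e^{t\partial_{xxx}}u(t)-e^{T\partial_{xxx}}u(T)\|_{\Hc}\lesssim\|u\|^3_{L^6([T,T_*)\times\R)}\|u\|_X+\|E\|_{Y([T,T_*))},$$
and the right-hand side tends to zero as $T\to T_*$. It follows that $P_{\le K}e^{t\partial_{xxx}}u(t)$ converges in $\dot H^s_x$ for each $K$. If $u\in X^s$, then $\sup_t\|P_{>K}u(t)\|_{\dot H^s_x}\to0$ as $K\to\infty$, which gives the second claim.
\end{proof}

By \eqref{lin} and \eqref{embed}, the conditions \eqref{data} hold with $I=\R$ and $\delta=R=C\|u_0\|_{\Hc}$. We have thus proved global existence, analytic dependence and forward scattering for small data. Backward scattering follows from the symmetry $(t,x)\mapsto(-t,-x)$.

\section{Large data and uniqueness}\label{large-sec}

Here is the counterpart of \cite[Theorem 5.1]{tao}. Every $u_0\in\Hc$ lies in the interior of one of the classes of data it describes, so it completes the proof of Theorem \ref{main}.

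\begin{theorem}[Local theory for large data]\label{cle}
Let $R>0$, and let $\eps>0$ be small enough in terms of $R$. Given $K>0$, put $I:=[-\eps K^{-3},\eps K^{-3}]$. For data with
$$\|u_0\|_{\Hc}\le R,\qquad\|P_{>K}u_0\|_{\Hc}\le\eps,$$
the problem \eqref{gkdv} has a solution on $I$ satisfying\footnote{The second bound is written as $O(\eps)$ in \cite{tao}. The dependence of the constant on $R$ cannot be avoided as $\eps\to0$: if $\hat u_0$ is supported in $[-K,K]$, then $P_{>K}u(t)=-tP_{>K}(u_0^4)_x+o(t)$.}
$$\|u\|_{X(I)}\lesssim R,\qquad\|P_{>K}u\|_{X(I)}\lesssim(1+R^4)\eps,$$
and the map $u_0\mapsto u$ is Lipschitz from this class into $X(I)$. Moreover, on any interval containing $0$, two solutions with the same data in $\Hc$ coincide.
\end{theorem}

\begin{proof}[Proof of all claims except uniqueness]
For $2\le p\le\infty$, the Hausdorff--Young and H\"older inequalities give
\begin{equation}\label{low}
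\|P_{\le K}f\|_{L^p_x}\lesssim K^{2/3-1/p}\|f\|_{\Hc}.
\end{equation}
We use this with $p=6$ for the low frequencies of the free solution, and \eqref{lin}, \eqref{embed} for the high frequencies. This shows that \eqref{data} holds with $\delta=C(\eps^{1/6}R+\eps)$, so Proposition \ref{exist} applies for small $\eps$.

It remains to bound $P_{>K}u$. Let $v:=P_{\le K}u$. By \eqref{low},
$$\|(v^4)_x(t)\|_{\Hc}\lesssim K^{5/6}\|v(t)\|_{L^8_x}^4\lesssim K^3R^4.$$
Split $u^4=v^4+(u^4-v^4)$, and apply \eqref{lin}, \eqref{l1} and \eqref{lip}:
$$\|P_{>K}u\|_X\lesssim\eps+\eps R^4+\delta^2R\|P_{>K}u\|_X.$$
For small $\eps$ the last term can be absorbed.
\end{proof}

Uniqueness within $X$ follows at once from \eqref{lip}. The next proposition shows that every solution lies in $X$. We allow a forcing term for the sake of Theorem \ref{main2}.

\begin{proposition}[Control by the $L^6_{t,x}$ norm]\label{control}
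There is an absolute constant $\delta_0>0$ with the following property. Let $u$ solve \eqref{forced} on $I$, let $t_0\in I$, and suppose that
$$\delta:=\|u\|_6\le\delta_0,\qquad D:=\|u(t_0)\|_{\Hc}+\|E\|_Y<\infty.$$
\begin{itemize}
\item[(i)] We have $\|u\|_X\lesssim D$.
\item[(ii)] If $s>-1/6$ and $\delta^2D$ is small enough in terms of $s$, then
$$\|u\|_{X^s}\lesssim_s\|u(t_0)\|_{\dot H^s_x}+\|E\|_{Y^s}.$$
\end{itemize}
\end{proposition}

\begin{proof}
(i) We may take $I$ compact. Write $\alpha_N:=\alpha_N(u)$ and
$$d_N:=|N|^{-1/6}\big(\|u_N(t_0)\|_{L^2_x}+\|1_IE_N\|_{Y_N}\big),$$
so that $\|d\|_{\ell^2}\lesssim D$. By \eqref{linN} and \eqref{nlN},
\begin{equation}\label{rec}
\alpha_N\lesssim d_N+\delta^3\sum_M\kappa(N,M)\alpha_M.
\end{equation}
To absorb the sum we need a crude bound on $\alpha_N$. An $N$-wave $z$ of size at most $1$ satisfies $\|z\|_3\le\|z\|_2^{1/2}\|z\|_6^{1/2}\le|I|^{1/4}|N|^{-1/12}$ on $I$. By H\"older's inequality, $\|1_Iu^4\|_{Y_N}\le|I|^{1/4}|N|^{-1/12}\delta^4$. Hence \eqref{linN} gives
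$$\alpha_N\lesssim d_N+|I|^{1/4}|N|^{3/4}\delta^4.$$
For $A>0$, let $\omega_N:=\min(1,|A/N|^{4/5})$. Since $4/5>3/4$, the sequence $\omega\alpha$ is in $\ell^2$. Since $4/5<5/6$, the kernel
$$\omega_N\kappa(N,M)\omega_M^{-1}\le\min\big(|M/N|^{1/6},|N/M|^{1/30}\big)$$
is bounded on $\ell^2$ uniformly in $A$. So \eqref{rec} implies $\|\omega\alpha\|_{\ell^2}\lesssim D+\delta^3\|\omega\alpha\|_{\ell^2}$. Absorb the last term and let $A\to\infty$.

(ii) Put $\tau(K):=\|P_{>K}u\|_X$, which is $O(D)$ by (i), and
$$e(K):=\|P_{>K}u(t_0)\|_{\Hc}+\|P_{>K}E\|_Y.$$
Since $P_{>8K}$ annihilates $(P_{\le K}u)^4$, the estimates \eqref{lin} and \eqref{lip}, with $v=P_{\le K}u$, give
$$\tau(8K)\lesssim e(8K)+\delta^2D\,\tau(K).$$
Let $\sigma:=s+1/6>0$. Multiply by $(8K)^\sigma$ and take the $\ell^2$ norm over $K\in8^\Z$ with $K\le A$. These sums are finite because $\tau$ is bounded, and the last term can be absorbed if $8^\sigma\delta^2D$ is small. Letting $A\to\infty$, we obtain
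$$\sum_{K\in8^\Z}K^{2\sigma}\tau(K)^2\lesssim\sum_{K\in8^\Z}K^{2\sigma}e(K)^2.$$
Interchange the sums in $K$ and $N$. The left-hand side is then seen to be comparable to $\|u\|_{X^s}^2$, and the right-hand side to $\|u(t_0)\|_{\dot H^s_x}^2+\|E\|_{Y^s}^2$, with constants depending on $s$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{cle}]
Let $u,v$ be solutions with the same data on a compact interval $I$ containing $0$. Divide $I$ into finitely many intervals on which both $L^6_{t,x}$ norms are at most $\delta_0$. Applying Proposition \ref{control}(i) to these in turn, starting from $t=0$, shows that $u,v\in X(I)$.

Subdivide again, so that $(\|u\|_6+\|v\|_6)^2(\|u\|_{X(I)}+\|v\|_{X(I)})$ is small when the $L^6_{t,x}$ norms are taken over any one piece. If $u=v$ at one time in a piece, then \eqref{lin} and \eqref{lip} give $\|u-v\|_X\le\frac12\|u-v\|_X$ on that piece. Hence $u=v$ on all of $I$.
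\end{proof}

\begin{remark}
Suppose that a solution of \eqref{gkdv} on $[0,T_*)$, with data in $\Hc$, has finite $L^6_{t,x}$ norm. The same subdivision places it in $X([0,T_*))$. By Lemma \ref{scatter} and Theorem \ref{cle}, it extends past $T_*$ if $T_*<\infty$, and it scatters if $T_*=\infty$. This is the blowup criterion conjectured in \cite[Remark 5.2]{tao}. If also $u_0\in H^s_x$ with $s>-1/6$, then a finer subdivision and Proposition \ref{control}(ii) place $u$ in $X^s([0,T_*))$. So this regularity persists, and the scattering takes place in $H^s_x$ too.
\end{remark}

\section{Proof of Theorem \ref{main2}}\label{main2-sec}

Write $y:=x-x(t)$ and $S:=\lambda^{-2/3}Q(y/\lambda)$, so that $u=S+w$. We have
$$S_{xx}+S^4=\lambda^{-2}S,\qquad S_t=-x'S_x-\frac{\lambda'}{\lambda}\Big(\frac23S+yS_x\Big).$$
Consequently $w\in C(\R;H^1_x)$ solves \eqref{forced} with $E=G_x+H$, where
$$G:=(x'-\lambda^{-2})S-4S^3w-6S^2w^2-4Sw^3,\qquad H:=\frac{\lambda'}{\lambda}\Big(\frac23S+yS_x\Big).$$
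By \eqref{mm1}, $w$ is bounded and $|S|+|S_x|\lesssim e^{-3|y|/4}$. Thus \eqref{mm2} gives
\begin{equation}\label{GH}
\int_\R\langle y\rangle^2(G^2+G_x^2)\,dx\lesssim m(t),\qquad\|H(t)\|_{H^1_x\cap\Hc}\lesssim m(t).
\end{equation}
The term $H$ is covered by \eqref{l1}. For $G_x$ we use the following estimate, proved in the next section.

\begin{proposition}[Forcing near the soliton]\label{forcing}
Let $x(t)$ be $C^1$ on $\R$ with $x'\ge1/2$, and let $y=x-x(t)$. For any function $G$ and any time interval,
$$\|G_x\|_Y+\|G_x\|_{Y^1}\lesssim\|\langle y\rangle G\|_2+\|\langle y\rangle G_x\|_2.$$
\end{proposition}

Together with \eqref{GH}, this shows that for every interval $I$,
\begin{equation}\label{Ebound}
\|E\|_{Y(I)}+\|E\|_{Y^1(I)}\lesssim\Big(\int_Im\,dt\Big)^{1/2}+\int_Im\,dt\lesssim\eps.
\end{equation}

Next we check the data. By \eqref{mm1} and the hypothesis on $u_0$, we have $\|S(0)-Q\|_{L^2_x}\lesssim\eps$ and $\lambda(0)=1+O(\eps)$. Since $\|Q(\cdot-a)-Q\|_{L^2_x}\gtrsim\min(|a|,1)$, this forces $x(0)=O(\eps)$. Hence $S(0)-Q$ is $O(\eps)$ in $L^{3/2}_x\subset\Hc$, and therefore
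$$\|w(0)\|_{H^1_x\cap\Hc}\lesssim\eps.$$

The function $f(T):=\|w\|_{L^6([-T,T]\times\R)}$ is finite and continuous, and $f(0)=0$. Whenever $f(T)\le\delta_0$, Proposition \ref{control}(i) and \eqref{embed} give $f(T)\lesssim\eps$. For small $\eps$, then, $f$ never reaches $\delta_0$, and $\|w\|_{L^6(\R\times\R)}\lesssim\eps$. Both parts of Proposition \ref{control} now apply on $\R$, and they yield
$$\|w\|_{X(\R)}+\|w\|_{X^1(\R)}\lesssim\eps.$$

By \eqref{Ebound} and the integrability of $m$, we have $\|E\|_{Y([T,\infty))}\to0$ as $T\to\infty$. Lemma \ref{scatter} shows that $e^{t\partial_{xxx}}w(t)$ converges in $\dot H^1_x\cap\Hc=H^1_x\cap\Hc$. The limit $w_+$ is real and has norm $O(\eps)$, because the same is true of $e^{t\partial_{xxx}}w(t)$ for each $t$. This proves Theorem \ref{main2}.

\section{Proof of the forcing estimate}\label{est-sec}

We prove Proposition \ref{forcing}. Replacing $G$ by $1_IG$, we may work on the whole time axis.

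Take $\psi:=4\arctan(y/4)$ in Kato's identity \eqref{kato}. Then $\rho:=\psi_x=\langle y/4\rangle^{-2}$ satisfies $|\rho_{xx}|\le\rho/8$, and so
$$L\psi=-x'\rho+\rho_{xx}\le-\rho/4.$$
Integrating \eqref{kato} in time gives the local smoothing estimate
$$\|\langle y\rangle^{-1}z\|_2+\|\langle y\rangle^{-1}z_x\|_2\lesssim[z]_N$$
for every $N$-wave $z$, and therefore for all of its translates. We can write $z$ as the spatial convolution of $z_x$ with a kernel of $L^1_x$ norm $O(|N|^{-1})$. Minkowski's inequality then improves the first bound to $\|\langle y\rangle^{-1}z\|_2\lesssim\langle N\rangle^{-1}[z]_N$. By Cauchy--Schwarz,
\begin{equation}\label{dual}
\|F\|_{Y_N}\lesssim\langle N\rangle^{-1}\|\langle y\rangle F\|_2.
\end{equation}

For $|N|\le1$ it suffices to treat the weight $|N|^{-1/6}$, and here we use that the forcing is a derivative. By \eqref{dual}, $\|P_NG_x\|_{Y_N}\lesssim|N|\|G\|_{Y_N}\lesssim|N|\|\langle y\rangle G\|_2$, so
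$$\sum_{|N|\le1}|N|^{-1/3}\|P_NG_x\|_{Y_N}^2\lesssim\|\langle y\rangle G\|_2^2.$$

For $|N|>1$ it suffices to treat the weight $|N|$. The commutator $[y,P_N]$ is a Fourier multiplier with symbol $O(|N|^{-1})$. Hence \eqref{dual} and Plancherel's theorem give
\begin{align*}
\sum_{|N|>1}|N|^2\|P_NG_x\|_{Y_N}^2&\lesssim\sum_{|N|>1}\big(\|P_NG_x\|_2^2+\|P_N(yG_x)\|_2^2+|N|^{-2}\|G_x\|_2^2\big)\\
&\lesssim\|\langle y\rangle G_x\|_2^2.
\end{align*}
Adding the two ranges proves Proposition \ref{forcing}.

\begin{thebibliography}{99}

\bibitem{bej}
I. Bejenaru, \emph{A new resolution space for nonlinear Schr\"odinger equations and applications}, preprint, arXiv:2606.13927.

\bibitem{boas}
R. P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{gruenrock}
A. Gr\"unrock, \emph{A bilinear Airy-estimate with application to gKdV-3}, Differential Integral Equations \textbf{18} (2005), 1333--1339.

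\bibitem{hhk}
M. Hadac, S. Herr, H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

\bibitem{it}
M. Ifrim, D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, arXiv:2205.12212.

\bibitem{kato}
T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. \textbf{8} (1983), 93--128.

\bibitem{kpv91}
C. Kenig, G. Ponce, L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{kpv}
C. Kenig, G. Ponce, L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle}, Comm. Pure Appl. Math. \textbf{46} (1993), 527--620.

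\bibitem{km}
H. Koch, J. L. Marzuola, \emph{Small data scattering and soliton stability in $\dot H^{-1/6}$ for the quartic KdV equation}, Anal. PDE \textbf{5} (2012), 145--198.

\bibitem{martel}
Y. Martel, F. Merle, \emph{Asymptotic stability of solitons for subcritical generalized KdV equations}, Arch. Ration. Mech. Anal. \textbf{157} (2001), 219--254.

\bibitem{martel2}
Y. Martel, F. Merle, \emph{Asymptotic stability of solitons of the subcritical gKdV equations revisited}, Nonlinearity \textbf{18} (2005), 55--80.

\bibitem{pv}
F. Planchon, L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 261--290.

\bibitem{stein}
E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{stein2}
E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

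\bibitem{tao}
T. Tao, \emph{Scattering for the quartic generalised Korteweg-de Vries equation}, J. Differential Equations \textbf{232} (2007), 623--651; arXiv:math/0605357.

\bibitem{tz}
L. Tu, Y. Zhou, \emph{Physical space proof of bilinear estimates and applications to nonlinear dispersive equations}, arXiv:2410.13656.

\end{thebibliography}
\end{document}
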